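\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Dubins Paths in a Convex Polygon in $O(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{Dubins car} moves only forward, with turning radius at least 1. The fastest known algorithm for its shortest path between two configurations inside a convex $n$-gon takes $O(n^2\log n)$ time [Agarwal, Biedl, Lazard, Robbins, Suri and Whitesides, 2002].

We give an exact deterministic algorithm that takes $O(n\log n)$ time and $O(n)$ space, and that also decides whether a path exists. The main difficulty is a pair of tangent circular arcs, each resting on its own edge of the polygon. We show that only $O(n)$ pairs of edges have to be examined, and that a one-dimensional sweep finds them.
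\end{abstract}

\section{Introduction}
For a point that can turn on the spot, a convex room is no obstacle, since the shortest path is a segment. For a car that cannot reverse, even a convex room poses a real problem. The car may have to swerve before it has space to turn around, or drive a figure eight to change its sense of rotation. A convex polygon is one of the few environments in which shortest bounded-curvature paths are known to be computable in polynomial time, and it is natural to ask whether near-linear time suffices. We show that it does.

\paragraph{Paths and configurations}
A \emph{path} is a $C^1$ plane curve, parameterized by arclength, whose unit tangent is 1-Lipschitz. A \emph{configuration} is a point together with a direction. The input is a closed convex polygon $P$, with its $n$ edges listed in order, and two configurations $I,F$ located in $P$.

\begin{definition}
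A path is \emph{feasible} if it starts at $I$, ends at $F$, and stays in $P$.
\end{definition}

\paragraph{Model of computation}
We use a real RAM that solves algebraic problems of constant size and degree in constant time. We also assume that the lengths of two paths, each made of $O(1)$ segments and unit arcs, can be compared in constant time. This last operation is used only to select the shortest of $O(n)$ feasible paths. We make no general position assumption.

\subsection{Related work}
Dubins~\cite{D} characterized shortest paths in the absence of obstacles. Among polygonal obstacles, finding a shortest path is NP-hard~\cite{RW}, and existence of a path is decidable in exponential time~\cite{FW}; see also~\cite{BK}. Jacobs and Canny~\cite{JC} showed that shortest paths among such obstacles are concatenations of Dubins paths. Polynomial algorithms are known for obstacles whose boundaries themselves have bounded curvature~\cite{BL}, and for convex simple paths in a simple polygon~\cite{BGKL}.

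The closest work is that of Agarwal, Biedl, Lazard, Robbins, Suri and Whitesides~\cite{A}. They classified shortest paths in a convex polygon and gave an $O(n^2\log n)$-time algorithm. To our knowledge this bound has not been improved. We take one statement from their paper:

\begin{quote}
If a feasible path exists, then some shortest feasible path consists of at most eight pieces, each a segment or an arc of a unit circle.
\end{quote}

Sections~\ref{sec:arcs} and~\ref{sec:types} are in substance their classification, which we rederive in the form that we need. Ahn, Cheong, Matou\v{s}ek and Vigneron~\cite{ACMV} computed the region reachable from a configuration in a convex polygon in $O(n^2)$ time. Circles tangent to both an initial circle and an edge, and the restriction to the edges ahead of a configuration, appear in their work as well. Eliminating patterns of arcs by moving the arcs rigidly goes back to Dubins; Eriksson-Bique, Kirkpatrick and Polishchuk~\cite{EKP} develop this technique for polygonal paths.

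\subsection{Our approach}
We describe a path by the centers of its circles, so that staying in $P$ becomes a set of linear conditions (Section~\ref{sec:arcs}). Local shortenings leave only a few types of shortest paths (Section~\ref{sec:types}). The difficult type contains a \emph{twin}, that is, two tangent arcs in the middle of the path. There are only $O(1)$ ways to approach a twin and to leave it (Section~\ref{sec:entries}), and paths without a twin give $O(n)$ candidates (Section~\ref{sec:notwin}).

The two arcs of a twin may rest on two edges of $P$, and there are quadratically many pairs of edges. In Section~\ref{sec:twins} we confine the second center to one of $O(1)$ curves. On such a curve, each edge can support the first arc only for $O(1)$ intervals of positions of the second center. Moreover, at the optimal position the \emph{first} such edge in boundary order is the right one. A sweep over $O(n)$ intervals therefore replaces the search over pairs. Section~\ref{sec:alg} assembles the algorithm (Theorem~\ref{thm:main}).

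\section{Arcs of shortest paths}\label{sec:arcs}
Put $T(\theta)=(\cos\theta,\sin\theta)$ and $N(\theta)=T(\theta-\pi/2)$. We constantly use
\[
T(\varphi)\cdot N(\theta)=\sin(\theta-\varphi),\qquad N'=T,\qquad
N(\beta)-N(\alpha)=2\sin\tfrac{\beta-\alpha}2\;T\bigl(\tfrac{\alpha+\beta}2\bigr).
\]
The \emph{heading} of a path is the angle of its tangent, lifted to a continuous real function.

\subsection{Circles and links}
A circle has radius 1 unless stated otherwise, and it has an orientation: \emph{left} ($\sigma=1$, counterclockwise) or \emph{right} ($\sigma=-1$). On a circle with center $o$, the point of heading $\theta$ is $o+\sigma N(\theta)$. A \emph{link} from $(o,\sigma)$ to $(o',\sigma')$ is a common tangent segment that respects both orientations. Its length $s\ge0$ and heading $\varphi$ satisfy
\begin{equation}\label{eq:link}
o'-o=sT(\varphi)+(\sigma-\sigma')N(\varphi).
\end{equation}
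The link exists and is unique if $\sigma=\sigma'$ and $o\ne o'$, or if $\sigma\ne\sigma'$ and $|o'-o|\ge2$.

Each of $I,F$ lies on two \emph{terminal} circles. A sequence of $O(1)$ circles that starts and ends with terminal circles determines, if its links exist, a path from $I$ to $F$ with arcs shorter than $2\pi$. We call such a path a \emph{candidate}.

From now on $\Pi$ is a shortest feasible path made of finitely many segments and unit arcs. The case in which $\Pi$ is a single arc is checked directly, and we ignore it. Write
\[
\Pi=A_0S_0A_1\cdots A_kS_kA_{k+1},
\]
where the $A_i$ are maximal arcs with centers $o_i$, and $S_i$ is a link of length $s_i$. If $\Pi$ starts or ends with a segment, the \emph{terminal arc} $A_0$ or $A_{k+1}$ is a point, with either orientation. The \emph{inner arcs} $A_1,\dots,A_k$ have positive length. A \emph{zero link} ($s_i=0$) joins two arcs of positive length and opposite orientations. Every arc is shorter than $2\pi$, since a full loop could be deleted.

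The \emph{left cost} of a path is the total length of its links plus twice the total length of its right arcs. It is the length of the curve traced by the center of the left circle tangent to the path. The \emph{right cost} is defined symmetrically. If the heading changes by $\Delta\theta$ along the path, then
\begin{equation}\label{eq:cost}
\text{length}=\Delta\theta+\text{left cost}=-\Delta\theta+\text{right cost}.
\end{equation}
Now let the centers move, with the headings $\varphi_i$ of the links changing continuously. Up to a constant, the length is $L=\sum_i\bigl(s_i+(\sigma_i-\sigma_{i+1})\varphi_i\bigr)$. Differentiating~\eqref{eq:link} gives
\begin{equation}\label{eq:der}
dL=\sum_i T(\varphi_i)\cdot d(o_{i+1}-o_i).
\end{equation}

We freely reflect the plane and reverse the path. The algorithm is run on all four symmetric copies of the input, so these normalizations are harmless.

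\subsection{Walls}
If $P$ has an edge with outer normal $N(\theta)$, on the line $x\cdot N(\theta)=h_\theta$, we call it the \emph{wall} $\theta$. A center $o$ \emph{clears} this wall if $o\cdot N(\theta)\le h_\theta-1$, and \emph{touches} it if equality holds. A center is \emph{free} if it clears all walls, that is, if its circle lies in $P$. Free centers form a convex set.

An arc with center $o$ \emph{faces} the wall $\theta$ if it contains the point $o+N(\theta)$. Thus an arc with headings $[\alpha,\beta]$ faces the walls in $[\alpha,\beta]$ if it is left, and those in $[\alpha+\pi,\beta+\pi]$ if it is right.

\begin{lemma}\label{lem:feas}
A path made of arcs and links lies in $P$ if and only if its endpoints do and the center of each arc clears every wall that the arc faces.
\end{lemma}
\begin{proof}
Necessity is clear. Suppose that the path crosses the wall $\theta$ while its endpoints are in $P$. Take the first point at which $x\cdot N(\theta)$ attains its maximum. The tangent there is parallel to the wall, so the piece just before this point is not a segment. Hence it is an arc that faces the wall, and its center does not clear the wall.
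\end{proof}

Most of our shortcuts consist of parts of $\Pi$, arcs with free centers, and links. They lie in $P$ by convexity.

\subsection{Inner arcs are long}
A \emph{support} of an inner arc with center $o$ is either a point $o+N(\theta)$ of the arc such that $o$ touches the wall $\theta$, or an endpoint of the arc at which the link is zero.

\begin{lemma}\label{lem:supp}
Every inner arc has two supports at distance more than $\pi$ along the arc. In particular, every inner arc is longer than $\pi$.
\end{lemma}
\begin{proof}
Let the arc have center $o$, length $\lambda\in(0,2\pi)$ and midpoint $o+m$. If the claim fails, some closed half of the circle contains all supports and has $o+m$ in its interior. So there is a vector $w$ with $w\cdot m<0$ and $w\cdot(x-o)\le0$ for every support $x$. Move $o$ to $o+\varepsilon w$.

The distance to the center of a tangent neighbor grows, so both links still exist. If a neighbor is a terminal arc of length zero, orient it so that it becomes a short arc rather than an almost full circle. For small $\varepsilon$, each arc faces only walls that it faced before, and these walls are still cleared. So the new path is feasible by Lemma~\ref{lem:feas}. By~\eqref{eq:der}, the derivative of its length tends to $2\sin(\lambda/2)\,m\cdot w<0$ as $\varepsilon\to0$, a contradiction.
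\end{proof}

\section{Types of shortest paths}\label{sec:types}
\subsection{Segments between inner arcs}
\begin{lemma}\label{lem:seg}
Let consecutive inner arcs $A,A'$ be joined by a link of length $s>0$. Put $\delta=0$ if they have the same orientation, and $\delta=\arctan(2/s)$ otherwise. Then both arcs are longer than $\pi+\delta$, both centers are free, and the links before $A$ and after $A'$ are zero.
\end{lemma}
\begin{proof}
Let the centers be $o,o'$, the lengths $\lambda,\lambda'$, and the heading of the link $\alpha$. Assume that $A'$ is left, so that it faces the walls in $[\alpha,\alpha+\lambda']$. By~\eqref{eq:link}, the vector $v=o'-o$ has direction $\alpha+\delta$. Hence
\begin{equation}\label{eq:v}
v\cdot N(\theta)=|v|\sin(\theta-\alpha-\delta).
\end{equation}

For $\delta=0$ the bound on the lengths is Lemma~\ref{lem:supp}. So let $A$ be right; it faces the walls in $[\alpha+\pi,\alpha+\pi+\lambda]$. The ends of the link are not supports by way of a zero link. By Lemma~\ref{lem:supp}, $o'$ therefore touches a wall $a\in[\alpha,\alpha+\lambda'-\pi)$, and $o$ touches a wall $b\in[\alpha+\pi,\alpha+\lambda)$.

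Suppose that $\lambda'\le\pi+\delta$. Then $a<\alpha+\delta$, and by~\eqref{eq:v} $o$ does not clear $a$. So $A$ does not face $a$, which means that $\alpha+\pi+\lambda<a+2\pi$. Thus $b<a+\pi<\alpha+\lambda'\le\alpha+\pi+\delta$. Now $A'$ faces $b$, while by~\eqref{eq:v} $o'$ does not clear $b$. This contradiction gives $\lambda'>\pi+\delta$. By symmetry, $\lambda>\pi+\delta$.

In both cases, then, $A'$ faces the walls in $[\alpha+\delta,\alpha+\delta+\pi]$, and $A$ faces those in $[\alpha+\delta+\pi,\alpha+\delta+2\pi]$. By~\eqref{eq:v}, both centers clear all walls, and $o'$ can touch only walls of the first interval. By Lemma~\ref{lem:supp}, the link after $A'$ must be zero. The same holds for the link before $A$.
\end{proof}

\subsection{Forbidden patterns}
\begin{lemma}\label{lem:forb}
None of the following occurs in $\Pi$:
\begin{enumerate}
\item[(a)] three consecutive inner arcs joined by two zero links;
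\item[(b)] three consecutive inner arcs of alternating orientations, joined by one zero link and one positive link;
\item[(c)] four consecutive inner arcs joined by a zero, a positive, and a zero link, in this order.
\end{enumerate}
\end{lemma}
Each pattern admits an explicit shortcut. The constructions are in Appendix~\ref{app:forb}.

\subsection{Structure of a shortest path}
\begin{definition}
A \emph{twin} is a pair of consecutive inner arcs joined by a zero link.
\end{definition}

\begin{theorem}\label{thm:types}
One of the following holds:
\begin{enumerate}
\item[(i)] $k\le1$;
\item[(ii)] $k=2$, $s_0=s_2=0<s_1$, and $o_1,o_2$ are free;
\item[(iii)] $\Pi$ has a twin, and the arc preceding it is $A_0$ or $A_1$. In the latter case $s_0=0<s_1$, the centers $o_1,o_2$ are free, and $A_1,A_2$ have the same orientation. The symmetric statement holds after the twin.
\end{enumerate}
\end{theorem}
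\begin{proof}
If there is no twin, all links between inner arcs are positive, and Lemma~\ref{lem:seg} gives (i) or (ii). Let $A_iA_{i+1}$ be a twin with $i\ge2$. Then $s_{i-1}>0$ by Lemma~\ref{lem:forb}(a). By Lemma~\ref{lem:seg}, $s_{i-2}=0$ and $o_{i-1},o_i$ are free. Part~(c) of Lemma~\ref{lem:forb} gives $i=2$, and part~(b) gives the orientations.
\end{proof}

\section{Entries and exits}\label{sec:entries}
For a right circle with center $r$, let
\[
o(\theta)=r-2N(\theta)
\]
be the center of the left circle tangent to it at heading $\theta$. Each wall forbids an open arc of values of $\theta$, or all values. Hence the angles for which $o(\theta)$ is free form $O(n)$ closed intervals, which we compute by sorting. Let $\theta_I$ be the heading of $I$.

\subsection{A twin has few approaches}
\begin{lemma}\label{lem:prefix}
Suppose that $A_2A_3$ is a twin and that $A_0$ is a right arc with center $r$. Let $o_1=o(\alpha)$, where $\alpha\in(\theta_I-2\pi,\theta_I)$ is the heading of $S_0$. Then no $o(\theta)$ with $\alpha<\theta\le\min(\theta_I,\alpha+\pi/2)$ is free.
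\end{lemma}
The proof is in Appendix~\ref{app:prefix}. Angles $\alpha$ that have this property and for which $o(\alpha)$ is free are more than $\pi/2$ apart. So there are at most four of them, and they can be read off the list of intervals.

An \emph{entry} consists of a circle $K$, a path in $P$ from $I$ to a configuration on $K$, and the interval $H$ of headings reached by continuing along $K$ inside $P$ for at most one full turn. We keep at most ten entries:
\begin{itemize}
\item the two terminal circles of $I$;
\item for each orientation of $A_0$, the at most four circles allowed by Lemma~\ref{lem:prefix}, provided that the initial arc leading to them lies in $P$.
\end{itemize}
\emph{Exits} are the entries of the reversed problem. By Theorem~\ref{thm:types}, a shortest path with a twin consists of an entry path, an arc of its circle, a link, the twin, and the symmetric pieces for an exit.

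\subsection{Which walls matter}
The center of an inner arc need not be free, and the set of walls that the arc faces varies with its position. The next lemma lets us work with $O(1)$ fixed sets of walls.

\begin{lemma}\label{lem:thr}
Given the entries, we can compute in $O(n)$ time a set $\Theta$ of $O(1)$ directions, containing the multiples of $\pi/4$, with the following property. Suppose that $\Pi$ follows an entry up to heading $\alpha$, and that its next arc is a left inner arc whose center $o$ touches a wall $a\in[\alpha,\alpha+\pi/2]$. Then there is $\theta^*\le\alpha$, with direction in $\Theta$, such that $o$ clears every wall in $[\theta^*,\alpha]$.
\end{lemma}
\begin{proof}
Let $K,H$ belong to the entry, let $s$ be the length of the link, and let $\rho$ be the largest multiple of $\pi/4$ with $\rho\le\alpha$. We define $\theta^*$ in terms of the entry and $\rho$ alone, so it has $O(1)$ possible directions.

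If $K$ is left, with center $l$, take $\theta^*=\max(\rho,\min H)$. Every wall $\theta\in[\theta^*,\alpha]$ is cleared by $l$, and $(o-l)\cdot N(\theta)=s\sin(\theta-\alpha)\le0$.

If $K$ is right, with center $r$, let $\theta^*$ be the smallest $\theta\in H\cap[\rho,\rho+\pi/4]$ such that $o(\theta)$ clears all walls in $[\theta,\rho+3\pi/4]$. The value $\alpha$ qualifies, because $o(\alpha)=o-sT(\alpha)$ and $o$ clears the walls in $[\alpha,\alpha+\pi]$. For a wall $\theta'$ in this range, $o(\theta)\cdot N(\theta')$ decreases as $\theta$ increases to $\theta'$, and $o(\theta')$ clears the wall if $\theta'\in H$. So each wall imposes a closed lower bound on $\theta$. Thus $\theta^*$ exists and is found in $O(n)$ time.

There is nothing more to prove if $\theta^*=\alpha$. Otherwise put $\varphi=(\alpha+\theta^*)/2$ and
\[
u=o-o(\theta^*)=sT(\alpha)+cT(\varphi+\pi),\qquad c>0.
\]
The direction $\omega$ of $u$ lies in $[\alpha,\varphi+\pi]$. Since $o$ touches $a$ and $o(\theta^*)$ clears it, $\sin(a-\omega)\ge0$, and so $\omega\le a$. For every wall $\theta\in[\theta^*,\alpha]$ we get $u\cdot N(\theta)=|u|\sin(\theta-\omega)\le0$. As $o(\theta^*)$ clears this wall, so does $o$.
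\end{proof}

Let $Q[\theta,\theta']$ be the convex polygon, possibly degenerate, of the points of $P$ that clear all walls in $[\theta,\theta']$. We shall use $O(1)$ such polygons. Each is built in $O(n\log n)$ time and can then be intersected with a line in $O(\log n)$ time. The center of an inner arc lies in $P$, because the arc is longer than $\pi$.

\section{Paths without a twin}\label{sec:notwin}
\begin{lemma}\label{lem:notwin}
In $O(n\log n)$ time we can list $O(n)$ candidates that include $\Pi$ if it is of type (i) or (ii).
\end{lemma}
\begin{proof}
There are four candidates with $k=0$.

\emph{One inner arc.} Let $A_1$ be left, with headings $[\alpha,\beta]$. Each of the two supports from Lemma~\ref{lem:supp} places $o_1$ on a line, namely the centers touching some wall, or on a circle of radius 2 about a terminal center. Two such circles have distinct centers and give $O(1)$ points. A circle and a line give $O(n)$ points in total.

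Otherwise $o_1$ touches walls $a,b\in[\alpha,\beta]$ with $b-a>\pi$. Then $o_1$ lies in a polygon $Q[\theta,\theta']$ with $a\in[\theta,\theta']$ and with the directions of $\theta,\theta'$ in $\Theta$. Indeed, if $a-\alpha\le\pi/2$, this follows from Lemma~\ref{lem:thr}; if not, take consecutive multiples of $\pi/4$ around $a$. The walls $a,b$ are not parallel, so $o_1$ is an endpoint of the intersection of this polygon with the line of centers touching $b$. We list these endpoints for all $b$.

\emph{Type (ii).} Fix the orientations, with $A_0$ right and centered at $r$. One support of $A_2$ is on a wall, and $s_2=0$. So there are $O(n)$ choices for $o_2$; fix one. If $A_2$ is right, we may assume that $o_2\ne r$, since $s_1>0$.

Consider the candidate with first inner center $o(\theta)$, for $\theta\in(\theta_I-2\pi,\theta_I]$. Call $\theta$ \emph{critical} if $\theta=\theta_I$, or if the link from $o(\theta)$ to $o_2$ has length zero, or if the heading $\beta(\theta)$ of this link is congruent modulo $2\pi$ to $\theta$ or to the final heading of $A_2$. By~\eqref{eq:link}, each condition has at most two solutions.

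The angle $\alpha$ used by $\Pi$ is not critical. Let $\alpha^+$ be the next critical angle above it. On $[\alpha,\alpha^+)$ the candidate exists and varies continuously, and by~\eqref{eq:der} its length has derivative $-2+2\cos(\beta(\theta)-\theta)<0$. It is feasible whenever $o(\theta)$ is free, since $o_2$ is free and $A_0$ only shrinks. Hence $\alpha$ is the largest angle below $\alpha^+$ for which $o(\theta)$ is free. One binary search for each critical angle gives $O(1)$ candidates for each $o_2$.
\end{proof}

\section{Paths with a twin}\label{sec:twins}
Let the twin consist of a left arc $A$ with center $o$ and headings $[\alpha,\beta]$, followed by a right arc $A'$ with center $p=o+2N(\beta)$ and headings $[\alpha',\beta]$. Reversing the path exchanges the roles of $A$ and $A'$. By Lemma~\ref{lem:supp}, either the link before $A$ is zero, or $o$ touches a wall $a\in[\alpha,\beta-\pi)$. Likewise, either the link after $A'$ is zero, or $A'$ has a support on a wall at some heading $b\in[\alpha',\beta-\pi)$. By Theorem~\ref{thm:types}, a zero link next to the twin leads to a terminal arc.

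\subsection{Four tangent arcs}
\begin{lemma}\label{lem:four}
In $O(n)$ time we can list $O(n)$ candidates that include $\Pi$ if both links next to its twin are zero.
\end{lemma}
\begin{proof}
Let $r$ and $l$ be the centers of the first and last arcs. Suppose that one of $o,p$ touches a wall. Then it lies on a line and on a circle of radius 2, and the other lies on two circles of radius 2 with distinct centers. This gives $O(n)$ candidates.

Otherwise every small change of $(\alpha,\beta,\alpha')$ that preserves
\[
l-r=-2N(\alpha)+2N(\beta)-2N(\alpha')
\]
keeps the path feasible. By~\eqref{eq:cost}, the length is $2(\beta-\alpha-\alpha')$ plus a constant. The constraint is regular, because $T(\alpha)$ and $T(\beta)$ are independent. A Lagrange multiplier $w$ therefore satisfies $w\cdot T(\alpha)=w\cdot T(\beta)=w\cdot T(\alpha')=1$. A line meets the unit circle at most twice, and $T(\beta)$ differs from the other two vectors. So $T(\alpha)=T(\alpha')$ and $l-r=2N(\beta)-4N(\alpha)$. This equation has at most two solutions.
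\end{proof}

\subsection{A track for the second center}
In the remaining cases we may assume, after a reversal if necessary, that $o$ touches a wall $a\in[\alpha,\beta-\pi)$ and that one of the following holds:
\begin{itemize}
\item[(T)] the link after $A'$ is zero;
\item[(W)] $A'$ has a support on a wall at a heading $b\le a$.
\end{itemize}
The direction of the reversal in (W) is essential: the inequality $b\le a$ will give the monotonicity in Lemma~\ref{lem:intervals}.

The arc $A'$ faces the walls in $[\beta,\beta+\pi]$, and $(p-o)\cdot N(\theta)=2\cos(\theta-\beta)$. Taking $\theta=a+2\pi$ shows that $a\ge\beta-3\pi/2$. Taking $\theta\in[\beta,\beta+\pi/2]$ shows that $o$ clears every wall in $[\alpha,\beta+\pi/2]$. The symmetric statements hold for $A'$. In particular, in case (W) we have $b\in[a-\pi/2,a]$.

Shift all headings by a multiple of $2\pi$ so that $\beta\in[\tau,\tau+\pi/4]$, where $\tau\in\{0,\pi/4,\dots,7\pi/4\}$. There is $\theta^*\in[\tau-2\pi,\alpha]$, with direction in $\Theta$, such that
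\[
o\in Q_1:=Q[\theta^*,\tau+\pi/4].
\]
Indeed, if $a-\alpha\le\pi/2$, apply Lemma~\ref{lem:thr} and raise $\theta^*$ to $\tau-2\pi$ if needed. Otherwise $\beta-\alpha>3\pi/2$, so $o$ is free and $\theta^*=\tau-2\pi$ works. In case (W), symmetrically, $p\in Q_2:=Q[\theta^{**}+\pi,\tau+5\pi/4]$ for one of $O(1)$ angles $\theta^{**}\in[\tau-2\pi,\alpha']$.

We try all $O(1)$ choices of the following data: the entry $(K,H)$, the exit $(K',H')$, the lifts of $H$ and $H'$, the case (T) or (W), and the angles $\tau,\theta^*,\theta^{**}$. Fix one choice. We define a closed curve $\Gamma$, the \emph{track}, and a subset $Z\subseteq\Gamma$.
\begin{itemize}
\item In case (T), $\Gamma$ is the circle of radius 2 about the center of $K'$. A point $q\in\Gamma$ is in $Z$ if the link from the right circle at $q$ to $K'$ has a heading $\theta\in H'\cap[\tau-2\pi,\tau-3\pi/4]$, and $q$ clears all walls in $[\theta+\pi,\tau+5\pi/4]$. Each wall excludes $O(1)$ arcs of $\Gamma$.
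\item In case (W), $\Gamma=\partial Q_2$. A point $q\in\Gamma$ is in $Z$ if that link exists and has a heading in $H'\cap[\theta^{**},\tau-3\pi/4]$. This selects $O(1)$ intervals on each side of $Q_2$.
\end{itemize}
In both cases $Z$ consists of $O(n)$ intervals and is computed in $O(n\log n)$ time. If the data are those of $\Pi$, then $p\in Z$.

\subsection{Each wall serves few intervals}
Consider a wall $e\in[\tau-3\pi/2,\tau-3\pi/4]$; the wall $a$ of $\Pi$ lies in this range. For $q\in\Gamma$ put $d=h_e-1-q\cdot N(e)$. If $0\le d\le2$, define
\[
\beta_e(q)=e+\pi+\arccos(d/2),\qquad o_e(q)=q-2N(\beta_e(q)).
\]
The center $o_e(q)$ touches the wall $e$, and its position along that wall is
\begin{equation}\label{eq:pos}
o_e(q)\cdot T(e)=q\cdot T(e)+\sqrt{4-d^2}.
\end{equation}

\begin{definition}
The wall $e$ \emph{serves} $q$ if $0\le d\le 2$ and
\begin{enumerate}
\item $\beta_e(q)\in[\tau,\tau+\pi/4]$;
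\item $o_e(q)\in Q_1$, and the link from $K$ to the left circle at $o_e(q)$ exists and has a heading in $H\cap[\theta^*,e]$;
\item in case (W), $Q_2$ has at $q$ an outer normal $-N(\theta)$ with $\theta\in[e-\pi/2,e]$.
\end{enumerate}
\end{definition}

If $e$ serves $q\in Z$, let $\Pi(e,q)$ be the path that uses the entry, the left circle at $o_e(q)$, the right circle at $q$, and the exit, with the headings specified above. It is feasible by Lemma~\ref{lem:feas}. If the data are those of $\Pi$, then $a$ serves $p$ and $\Pi=\Pi(a,p)$.

\begin{lemma}\label{lem:intervals}
The points served by a wall $e$ form $O(1)$ intervals of $\Gamma$, which can be found in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Intersect $Q_1$ with the line of centers touching $e$. Condition~2 then restricts $o_e(q)\cdot T(e)$ to $O(1)$ intervals, and condition~1 restricts $d$ to one interval. In case (T) the curve $\Gamma$ is a circle, so the rest is a problem of constant size.

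In case (W), condition~3 selects a chain of $\partial Q_2$. Traversed clockwise, its sides have directions $T(\theta)$ with $\theta\in[e-\pi/2,e]$. Hence $q\cdot T(e)$ is nondecreasing along the chain, and $d$ is nonincreasing. By~\eqref{eq:pos}, $o_e(q)\cdot T(e)$ is nondecreasing on the part where $0\le d\le2$. So $O(1)$ binary searches along the chain find the intervals.
\end{proof}

\subsection{The first wall suffices}
\begin{lemma}\label{lem:first}
Suppose that the data are those of $\Pi$, and let $e$ be the smallest wall that serves $p$. Then $\Pi(e,p)=\Pi$.
\end{lemma}
\begin{proof}
Put $\hat\beta=\beta_e(p)$ and $\hat o=o_e(p)$. Let $\hat\alpha$ be the heading of the link from $K$ to $\hat o$. It is enough to show that $\hat\beta=\beta$.

\emph{Suppose that $\hat\beta>\beta$.} Then $o-\hat o$ is a positive multiple of $T(\mu)$, where $\mu=(\beta+\hat\beta)/2$. Both centers lie in $Q_1$, the center $o$ touches $a$, and $\hat o$ touches $e$. Hence $\sin(a-\mu)\ge0\ge\sin(e-\mu)$. As $\mu-a$ and $\mu-e$ lie in $(0,2\pi)$, we get $a\le\mu-\pi\le e$. By minimality $e=a$, and then $\hat\beta=\beta$, a contradiction.

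\emph{Suppose that $\hat\beta<\beta$.} We show that the feasible path $\Pi(e,p)$ is shorter than $\Pi$. The two paths have the same total change of heading. If $K$ is left, with center $l$, then the difference of their left costs is
\[
|\hat o-l|-|o-l|-2(\beta-\hat\beta)\le|\hat o-o|-2(\beta-\hat\beta)<0,
\]
and we are done.

Let $K$ be right, with center $r$. We rotate $o$ about $p$ into $\hat o$, ignoring the walls. We must check that the link from $K$ exists throughout the rotation and arrives at the heading $\hat\alpha$.

With $\lambda=\beta-\alpha\in(\pi,2\pi)$ and $s$ the length of the link,
\[
p-r=sT(\alpha)+4\sin(\lambda/2)\,T(\alpha+\lambda/2).
\]
So $p-r$ is nonzero and has a direction $\varphi\in(\alpha,\alpha+\lambda/2]$. In particular $\pi/2<\beta-\varphi<2\pi$. The same formula holds for $\Pi(e,p)$, with $\hat\lambda=\hat\beta-\hat\alpha\in[\pi,9\pi/4]$. It gives a direction $\hat\varphi\in[\hat\alpha,\hat\alpha+\hat\lambda/2]$ of the same vector; when $\hat\lambda\ge2\pi$, the second term is a nonnegative multiple of $T(\hat\alpha+\hat\lambda/2-\pi)$. Thus
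\[
\pi/2\le\hat\beta-\hat\varphi<\beta-\hat\varphi\le9\pi/4 .
\]
Since $\varphi$ and $\hat\varphi$ are congruent modulo $2\pi$, they are equal. Therefore $\theta-\varphi\in[\pi/2,2\pi)$ for all $\theta\in[\hat\beta,\beta]$.

The rotating center $c(\theta)=p-2N(\theta)$ satisfies
\[
|c(\theta)-r|^2-4=|p-r|\bigl(|p-r|-4\sin(\theta-\varphi)\bigr).
\]
This is nonnegative at $\theta=\hat\beta$, and hence on all of $[\hat\beta,\beta]$. So the link from $K$ to $c(\theta)$ exists. Let $\alpha(\theta)$ be its continuous heading, with $\alpha(\beta)=\alpha$. By~\eqref{eq:link},
\[
|p-r|\sin(\alpha(\theta)-\varphi)=(p-r)\cdot N(\alpha(\theta))=-2+2\cos(\theta-\alpha(\theta)).
\]
The right side never vanishes: otherwise $p-r$ would be a positive multiple of $T(\theta)$, whereas $\theta-\varphi\in[\pi/2,2\pi)$. So $\alpha(\theta)$ stays in $(\varphi-\pi,\varphi)$. Since $\hat\alpha\in[\varphi-9\pi/8,\varphi]$ is congruent to $\alpha(\hat\beta)$, the two are equal.

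Finally, by~\eqref{eq:der} the length has derivative $2-2\cos(\theta-\alpha(\theta))>0$ with respect to $\theta$. Hence $\Pi(e,p)$ is shorter than $\Pi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sweep}
In $O(n\log n)$ time we can list $O(n)$ feasible paths, one of which has the length of $\Pi$ if $\Pi$ has a twin not covered by Lemma~\ref{lem:four}.
\end{lemma}
\begin{proof}
For each choice of data, sort along $\Gamma$ its vertices, the endpoints of the intervals of $Z$, and the endpoints of the intervals from Lemma~\ref{lem:intervals}. They cut $\Gamma$ into $O(n)$ cells, each a point or an open interval. A sweep with a priority queue finds the smallest serving wall of every cell. Discard the cells that are not served or not in $Z$.

On a remaining cell with wall $e$, all paths $\Pi(e,q)$ are feasible, and their length is continuous in $q$. By~\eqref{eq:der}, the derivative of the length is a semialgebraic function of constant complexity. So the cell splits into $O(1)$ points and open intervals, on each of which the length is constant or strictly monotone. Output $\Pi(e,q)$ for one $q$ from each part.

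By Lemma~\ref{lem:first}, $\Pi$ belongs to one of these families. Being shortest, it cannot lie in an open interval on which the length is strictly monotone. So the path output for its part has the same length.
\end{proof}

\section{The algorithm}\label{sec:alg}
It remains to test the candidates of Lemmas~\ref{lem:notwin} and~\ref{lem:four}. By Lemma~\ref{lem:supp}, we may discard those with an inner arc of length at most $\pi$, and those with an inner center outside $P$.

\begin{lemma}\label{lem:test}
After $O(n\log n)$ preprocessing in $O(n)$ space, each remaining candidate can be tested for feasibility in $O(\log n)$ time.
\end{lemma}
\begin{proof}
The terminal arcs are compared with the intervals $H$ and $H'$ of their circles. For an inner arc, the range of directions that it faces is longer than $\pi$, so it contains $0$ or $\pi$ modulo $2\pi$. By Lemma~\ref{lem:feas}, it suffices to find the first wall not cleared by the center, going clockwise and going counterclockwise from that direction.

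For each of these four orders of the walls, let $P_j$ be the set of points of $P$ that clear the first $j$ walls. Passing from $P_{j-1}$ to $P_j$ cuts a convex polygon by a line. This creates at most two vertices and takes $O(\log n)$ amortized time. The regions $P_{j-1}\setminus P_j$, together with $P_n$, thus form a subdivision of $P$ of size $O(n)$. Point location~\cite{K} in this subdivision answers the query.
\end{proof}

\begin{theorem}\label{thm:main}
Given a convex polygon $P$ with $n$ edges and two configurations in it, one can compute a shortest path of curvature at most 1 between them inside $P$, or report that no such path exists, in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Compute the entries, the exits and the polygons of Section~\ref{sec:entries}. On the four symmetric copies of the input, list the paths of Lemmas~\ref{lem:notwin}, \ref{lem:four} and~\ref{lem:sweep}, together with the paths consisting of a single arc. Filter the candidates of the first two lemmas by Lemma~\ref{lem:test}, and return the shortest feasible path on the list. Each step meets the stated bounds.

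If a feasible path exists, then a shortest path $\Pi$ of the assumed form exists by~\cite{A}. By Theorem~\ref{thm:types} and the three lemmas, the list contains a feasible path of the same length. If no feasible path exists, the filtered list is empty.
\end{proof}

\section{Conclusion}
We reduced the time for finding a shortest bounded-curvature path in a convex polygon from $O(n^2\log n)$ to $O(n\log n)$. All steps except the final comparison of lengths are algebraic, so existence of a path is decided within the same bound by algebraic operations alone. The logarithmic factor comes from sorting and searching. We do not know whether it can be removed.

\appendix
\section{Proof of Lemma~\ref{lem:forb}}\label{app:forb}
We number the arcs of each pattern from 1.

\paragraph{Pattern (a)}
Let $A_2$ be right, with headings $[\alpha-\lambda,\alpha]$, where $\pi<\lambda<2\pi$. Then $o_3-o_1=4\sin(\lambda/2)\,T(\alpha-\lambda/2)$. Both $A_1$ and $A_3$ are longer than $\pi$, so both contain the heading $\alpha-\lambda/2$. The link between them has left cost $4\sin(\lambda/2)<2\lambda$ and gives a shortcut.

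\paragraph{A construction for (b) and (c)}
Let a left arc with center $o$ end at heading $\gamma+\pi+y$, where $0<y<\pi$. Let it be followed, through a zero link, by a right inner arc with center $p$. Put $m(t)=o-tT(\gamma)$, and
\[
t(y)=2/\sin y\ \text{ if } y\le\pi/2,\qquad t(y)=0\ \text{ otherwise}.
\]
For $0\le t\le t(y)$ we have
\[
p-m(t)=t\cos y\;T(\gamma+y)+(2-t\sin y)\,T(\gamma+y+\pi/2),
\]
with nonnegative coefficients. So this vector has a direction $\varphi\in[\gamma+y,\gamma+y+\pi/2]$; if it vanishes, take any such $\varphi$. This $\varphi$ is a heading of the right arc, and a path can pass there from the right circle at $m(t)$. Moreover,
\begin{equation}\label{eq:gain}
|p-m(t(y))|<t(y)+2y,
\end{equation}
since the left side is $2\cot y$ for $y\le\pi/2$, and 2 otherwise.

\paragraph{Pattern (b)}
By symmetry, let $A_1,A_2,A_3$ be right, left, right, with a link of length $s>0$ and heading $\alpha$ between $A_1$ and $A_2$. By Lemma~\ref{lem:seg}, the segment $o_1o_2$ consists of free centers, $A_1$ is longer than $\pi+\delta$, and $A_2$ has length $\pi+\delta+y$ with $0<y<\pi$. The segment has direction $\gamma=\alpha+\delta$ and length $D=s+2\tan(\delta/2)<s+2\delta$. Between $A_1$ and $A_3$, the path $\Pi$ has right cost $s+2\pi+2\delta+2y$. Apply the construction to $A_2A_3$.

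If $t(y)\le D$, put $m=m(t(y))$. Leave $A_1$ at heading $\gamma$, turn on the right circle at $m$ to heading $\varphi-2\pi$, and go to $A_3$. The total change of heading drops by $2\pi$. By~\eqref{eq:cost} and~\eqref{eq:gain}, the length changes by
\[
2\pi+D-t(y)+|o_3-m|-(s+2\pi+2\delta+2y)<0 .
\]

If $t(y)>D$, then $y\le\pi/2$ and $o_1=m(D)$. So $\varphi\in[\gamma,\gamma+\pi]$ is also a heading of $A_1$. The link from $A_1$ to $A_3$ has right cost at most $D+2$ and gives a shortcut.

\paragraph{Pattern (c)}
By (b), the arcs $A_2,A_3$ have the same orientation, say left. Let their lengths be $\pi+x$ and $\pi+y$, and let their link have length $s$ and heading $\alpha$. The segment $o_2o_3$ consists of free centers. Between $A_1$ and $A_4$, the path $\Pi$ has right cost $s+4\pi+2x+2y$.

Apply the construction to $A_3A_4$ with $\gamma=\alpha$, and its reversal to $A_1A_2$. For $t\le t(y)$ we can pass from the right circle at $m=o_3-tT(\alpha)$ to $A_4$, at a heading $\varphi\in[\alpha+y,\alpha+y+\pi/2]$. For $t'\le t(x)$ we can pass from $A_1$ to the right circle at $m'=o_2+t'T(\alpha)$, at a heading $\varphi'\in[\alpha-x-\pi/2,\alpha-x]$.

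If $t+t'\le s$, go through the right circles at $m'$ and $m$, with links of headings $\varphi'>\alpha-2\pi>\varphi-4\pi$. By~\eqref{eq:cost}, the length changes by
\[
(|m'-o_1|-t'-2x)+(|o_4-m|-t-2y).
\]
If $x+y>2$, this is negative for $t=t'=0$. If $t(x)+t(y)\le s$, it is negative for $t'=t(x)$ and $t=t(y)$, by~\eqref{eq:gain}.

Otherwise $x+y\le2$, and we can choose $t,t'$ with $t+t'=s$, so that $m=m'$. Now $\varphi-\varphi'\le\pi+2<2\pi$. Go through the single right circle at $m$, with links of headings $\varphi'>\varphi-2\pi$. The length changes by at most $2\pi+(s+4)-(s+4\pi)<0$.\qed

\section{Proof of Lemma~\ref{lem:prefix}}\label{app:prefix}
By Theorem~\ref{thm:types}, the arcs $A_1,A_2$ are left with free centers, and $A_3$ is a right inner arc. Let $A_1$ have headings $[\alpha,\beta]$ and $A_2$ headings $[\beta,\gamma]$, where
\[
\beta=\alpha+\pi+x,\qquad \gamma=\beta+\pi+y,\qquad x,y\in(0,\pi).
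\]
Put $s=s_1$. Suppose that $o'=o(\alpha+\Delta)$ is free, with $0<\Delta\le\pi/2$ and $\alpha+\Delta\le\theta_I$. Then $o_1-o'=cT(\alpha+\Delta/2)$, where $c=4\sin(\Delta/2)<2\Delta$.

Write $o_2-o'=tT(\omega)$, with $t\ge0$ and $\omega\in[\alpha+\Delta,\alpha+\Delta+2\pi)$; if $t=0$, take $\omega=\alpha+\Delta$. If $\omega\le\gamma$, we can leave $A_0$ for the left circle at $o'$ and then link to the circle at $o_2$. This replaces a left cost $2\Delta+s$ by $t\le c+s$, which is a shortcut.

Hence $t>0$ and $\alpha+x+y<\omega-2\pi<\alpha+\Delta$. In the identity
\[
cT(\alpha+\Delta/2)=tT(\omega-2\pi)+sT(\alpha+x)
\]
the two directions on the right differ by less than $\pi/2$. It follows that
\[
s<c<4,\qquad 2x<\Delta,\qquad x+y<\Delta\le\pi/2 .
\]
We find a shortcut in each of three cases.

\paragraph{Case $s\ge4\sin x$: skip $A_1$}
Let $f(\theta)=(o_2-o(\theta))\cdot N(\theta)$, so that $f'(\theta)=(o_2-o(\theta))\cdot T(\theta)$. We have $o_2-o(\alpha+2x)=(s-4\sin x)T(\beta)$, whence $f(\alpha+2x)\le0$. Also $f(\alpha+\Delta)=t\sin(\alpha+\Delta-\omega)>0$. At the largest zero $\theta$ of $f$ in $[\alpha+2x,\alpha+\Delta]$ we have $f'\ge0$. So $o_2=o(\theta)+s'T(\theta)$ with $s'\ge0$.

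Leave $A_0$ at heading $\theta$, link to the circle at $o_2$, and follow it to heading $\gamma$. By the triangle inequality, the new left cost $s'$ is less than the old one, $2(\theta-\alpha)+s$.

\paragraph{Case $s\ge4\sin y$: skip $A_2$}
Let $q(\theta)=o_3-2N(\theta)$ and $g(\theta)=(o_1-q(\theta))\cdot N(\theta)$. We have $o_1-q(\gamma-2y)=-(s-4\sin y)T(\beta)$, whence $g(\gamma-2y)\le0$. Also $g(\gamma-\pi)=4-s\sin y>0$. At the smallest zero $\theta$ of $g$ in $[\gamma-\pi,\gamma-2y]$ we have $g'\le0$. So $q(\theta)=o_1+s'T(\theta)$ with $s'\ge0$.

Continue along the circle at $o_1$ to the heading $\theta>\beta$, and link to $A_3$, which contains this heading. The new left cost $s'$ is less than the old one, $s+2(\gamma-\theta)$.

\paragraph{The remaining case: skip both}
Now
\[
|o_2-r|^2=4+s^2-4s\sin x<4,\qquad |o_3-o_1|^2=4+s^2-4s\sin y<4 .
\]
For $w=o_3-r$ these inequalities read $|w-2N(\gamma)|<2$ and $|w+2N(\alpha)|<2$. Hence $w\cdot N(\gamma)>0>w\cdot N(\alpha)$, and $w$ has a direction $\psi\in(\alpha,\alpha+x+y)$. So $\psi$ is a heading of $A_0$, and $\psi+2\pi$ is a heading of $A_3$. The link between these two points has length $|w|<4$. It replaces a subpath that contains $A_1$ and $A_2$, and is therefore longer than $2\pi$.\qed

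\end{document}
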